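# A short proof of the sharp Isolation Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2016 Faber and Harris improved the lower bound in the Isolation Lemma and conjectured that the hypergraph of singletons is the worst case. They proved the conjecture in 2026. We give a self-contained proof of the conjecture, and hence of the 2016 theorem, that is simpler than either earlier argument. We repeatedly pick a random vertex on which the minimum edges disagree and reset its weight to 1. The analysis comes down to the fact that $k$ objects have $k!$ orderings.

## 1. Known results and what is new

Let $n,M\ge1$, write $[n]=\{1,\dots,n\}$, and put $0^0=1$. Let $H$ be a nonempty family of subsets of $[n]$, called *edges*. We assume that $H$ is *inclusion-free*: no edge contains another.

Fix strictly increasing functions $f_1,\dots,f_n:[M]\to\mathbb R$ and arbitrary offsets $b:H\to\mathbb R$. A *weighting* $w\in[M]^n$ gives the edge $e$ the cost
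$$
b(e)+\sum_{i\in e}f_i(w_i).
$$
The classical costs are the case $b=0$ and $f_i(x)=x$.

Let $\mathcal M(w)$ be the set of edges of minimum cost. We call $w$ *isolating* if $|\mathcal M(w)|=1$. Let $Z$ be the set of isolating weightings, and let $Z_1$ be the set of those with at least one coordinate equal to 1.

For the classical costs, Mulmuley, Vazirani and Vazirani [5] proved $|Z|\ge M^n(1-n/M)$, and Ta-Shma [6] proved $|Z|\ge(M-1)^n$. The main theorem of Faber and Harris [2, Theorem 2.9] treats $b=0$ and $f_1=\dots=f_n>0$. It states that, for $M\ge2$,
$$
|Z_1|\ \ge\ 2(M-1)^n-2(M-2)^n-n(M-2)^{n-1}. \tag{1}
$$
From this they deduce
$$
|Z|\ \ge\ 2(M-1)^n-n\sum_{a=1}^{M-2}a^{n-1}. \tag{2}
$$
They also conjectured the following stronger bounds. They proved them in 2026 [3], for the general costs above, by a fractional charging argument.

**Theorem.** For all $H$, $b$ and $f_1,\dots,f_n$ as above,
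$$
|Z_1|\ \ge\ n(M-1)^{n-1}
\qquad\text{and}\qquad
|Z|\ \ge\ n\sum_{a=0}^{M-1}a^{n-1}.
$$

Both bounds are attained by $H=\{\{1\},\dots,\{n\}\}$ with the classical costs.

**What is new** here is the proof, given in Section 2. It relies on no earlier result. Section 3 deduces (1) and (2), and Section 4 compares the proof with those in [2] and [3].

## 2. Proof of the Theorem

Call a vertex *ambiguous* for $w$ if it lies in some but not all edges of $\mathcal M(w)$. Suppose that $j$ is ambiguous for $w$, and that $w'$ is obtained by decreasing $w_j$. The edges containing $j$ all become cheaper by the same amount, and no other cost changes. Therefore
$$
\mathcal M(w')=\{e\in\mathcal M(w): j\in e\}. \tag{$*$}
$$
So $j$ stops being ambiguous, and no vertex becomes ambiguous. In particular, once the other coordinates are fixed, at most one value of $w_j$ makes $j$ ambiguous.

**The process.** Let $X$ be the set of the $n(M-1)^{n-1}$ weightings with exactly one coordinate equal to 1. Call a vertex *available* if it is ambiguous and its weight exceeds 1. Starting from a weighting in $X$, do the following.

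> While there is an available vertex, choose one uniformly at random and reset its weight to 1.

Consider a run of this process. Let $j_0$ be the vertex that had weight 1 at the start, and let $j_1,\dots,j_s$ be the vertices reset, in order. These are exactly the vertices of weight 1 in the final weighting $u$.

By $(*)$ and the stopping rule, only $j_0$ can be ambiguous for $u$. Two distinct edges of an inclusion-free family differ in at least two vertices, so $u$ has a unique minimum edge $e$. Thus $u\in Z_1$. By $(*)$, the edge $e$ was a minimum edge throughout the run and contains $j_1,\dots,j_s$.

For each start, the probabilities of the runs from that start sum to 1. So the probabilities of all runs sum to $|X|$. To prove $|X|\le|Z_1|$, it suffices to show the following.

**Claim.** For each $u\in Z_1$, the probabilities of the runs ending at $u$ sum to at most 1.

Let $u$ have minimum edge $e$ and exactly $s+1$ vertices of weight 1. A run ending at $u$ is determined by the ordering $(j_0,\dots,j_s)$ of these vertices, because we can undo its steps from last to first: the previous weight of $j_t$ is the unique value that makes $j_t$ ambiguous.

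During a run the set of available vertices only shrinks. Hence $j_t,\dots,j_s$ are all available at step $t$.

* *Suppose some vertex of weight 1 in $u$ lies outside $e$.* That vertex must be $j_0$, so at most $s!$ runs end at $u$. In each of them, the successive steps have at least $s,s-1,\dots,1$ choices. So each has probability at most $1/s!$.

* *Suppose all vertices of weight 1 in $u$ lie in $e$.* At most $(s+1)!$ runs end at $u$, which settles the case $s=0$. If $s\ge1$, then just before the last step of such a run there is a minimum edge $h\ne e$. Since $H$ is inclusion-free, we can pick $z\in h\setminus e$. At that moment $z$ is ambiguous, and $u_z>1$. So $z$ is available at every step and is never chosen. The successive steps therefore have at least $s+1,s,\dots,2$ choices, and the run has probability at most $1/(s+1)!$.

This proves the Claim, and with it $|Z_1|\ge n(M-1)^{n-1}$.

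Finally, apply this bound with the weights $\{m,\dots,M\}$ in place of $[M]$. It gives at least $n(M-m)^{n-1}$ isolating weightings whose smallest coordinate is $m$. Summing over $m\in[M]$ gives the bound on $|Z|$. $\blacksquare$

## 3. The 2016 bounds

The function $nx^{n-1}$ is convex on $[0,\infty)$. So for $a\ge1$,
$$
2a^n-2(a-1)^n=2\int_{a-1}^{a}nx^{n-1}\,dx\ \le\ na^{n-1}+n(a-1)^{n-1}.
$$
Taking $a=M-1$ shows that the right side of (1) is at most $n(M-1)^{n-1}$. Summing over $a=1,\dots,M-1$ shows that the right side of (2) is at most $n\sum_{a=0}^{M-1}a^{n-1}$. Hence the Theorem implies (1) and (2).

This covers every hypergraph and objective function allowed in [2]. There $b=0$ and the vertex costs are positive, so an edge that properly contains another is never a minimum edge and may be deleted. If $H$ has no edges, then [2] declares every weighting isolating, and the bounds of the Theorem are immediate. The condition $M\ge2$ is implicit in [2]: for $M=1$ and $n=4$ the right side of (1) equals 2, while there is only one weighting.

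## 4. Comparison and credit

I know of two earlier proofs of (1). Both build on Ta-Shma's idea of subtracting 1 from the weights of a set of vertices.

* **The proof in [2]** first establishes two propositions showing that certain subtractions produce isolating weightings. It then builds a bipartite graph between $X$ and $Z_1$ by three separate rules, bounds the degrees case by case, and evaluates a binomial sum over the number of coordinates equal to 2. It gives (1) but not the sharp bound.

* **The proof in [3]** gives the sharp bound. It introduces *private pairs* $(e,S)$ of an inclusion-free family and extends Ta-Shma's proposition to them. It uses two charging rules, one of which sends the charge $1\big/\bigl(|e|\binom{|e|-1}{|S|}\bigr)$ to the weighting obtained by subtracting 1 on $S$. A separate lemma on private pairs shows that enough charge is sent. That lemma and the bound on the charge received both rest on an identity for sums of reciprocal binomial coefficients.

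The simplification comes from lowering only ambiguous vertices, and lowering them all the way to 1. After a subtraction one cannot in general see which vertices were changed, so [3] must sum over all candidate sets $S$. After a sequence of resets, the changed vertices all have weight 1 and their old weights can be recovered, so only an ordering is unknown. The charges are probabilities, so the total sent from each start is automatically 1. What remains is one observation, $(*)$, one rule, and a count of orderings.

Several ingredients are borrowed. The plan of comparing $X$ with $Z_1$ by double counting is due to Faber and Harris [2, 3], as is the distinction according to whether the vertices of weight 1 lie in the minimum edge. That at most one weight makes a vertex ambiguous is the threshold observation of [5]. Agarwala and Mertz [1] used that observation, for a different purpose, to erase a weight and later reconstruct it. The counting of orderings is in the spirit of Lubell's proof of Sperner's theorem [4].

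**Remark.** The proof uses only $(*)$ and the fact that each $\mathcal M(w)$ is nonempty and inclusion-free. It therefore applies to any objective, additive or not, with these properties. The last section of [3] also extends the Theorem to non-additive objectives, under a different axiom phrased in terms of private pairs. That axiomatic variant is not part of [2] and is not reproved here.
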